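\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Universal decay and gradient blowup for diffusive Hamilton-Jacobi equations with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the equation $u_t-\Delta u=F(\nabla u)$ in a smooth bounded domain, with homogeneous Neumann conditions. For $F(z)=|z|^p$, $p>1$, we prove that the $W^{1,\infty}$ distance from $u(t)$ to its constant limit, maximized over all continuous initial data, is of exact order
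$$(1+t^{-1/(p-1)})e^{-\lambda t},$$
where $\lambda$ is the second Neumann eigenvalue. For general $F$, we obtain global existence and uniform exponential convergence without the coercivity and sign assumptions of Dom\'inguez-de-Tena and Souplet. We also show that gradient blowup does occur for the Neumann problem, in every nonconvex domain, for suitable $F$ of any growth order larger than $3$. The exponent $3$ is sharp. In particular, a domain is convex if and only if all solutions are global for every $F$.
\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}

This article deals with the problem
\begin{equation}\label{HJ}
\left\{
\begin{aligned}
u_t-\Delta u&=F(\nabla u),&&x\in\Omega,\ t>0,\\
\partial_\nu u&=0,&&x\in\partial\Omega,\ t>0,\\
u(x,0)&=u_0(x),&&x\in\Omega,
\end{aligned}
\right.
\end{equation}
whose model case is $F(z)=|z|^p$ with $p>1$. By a domain we always mean a bounded connected open set $\Omega\subset\Rn$ of class $C^{2+\alpha}$, $0<\alpha<1$, with outer unit normal $\nu$. Our standing assumption is
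\begin{equation}\label{F0}
F\in C^1(\Rn),\qquad F(0)=0.
\end{equation}
We write $X=W^{1,\infty}(\Omega)$, $\|v\|_X=\|v\|_\infty+\|\nabla v\|_\infty$ and $\osc v=\sup v-\inf v$, and we let $\lambda>0$ be the second Neumann eigenvalue of $-\Delta$. Each $u_0\in X$ gives rise to a maximal classical solution $u$, with existence time $T=T(u_0)$ (see the Appendix). Since $u$ stays bounded, $T<\infty$ means that $\nabla u$ blows up.

Under Dirichlet conditions, gradient blowup takes place for $F(z)=|z|^p$ as soon as $p>2$; see \cite[Section 40]{QS}. Under Neumann conditions, the available results go in the opposite direction. Nonlinearities of at most quadratic growth belong to the classical theory \cite{LSU}. In convex domains, Benachour and Dabuleanu \cite{BD} solved the model problem globally for continuous data and obtained convergence to a constant at a polynomial rate. Dom\'inguez-de-Tena and Souplet \cite{DS} then treated arbitrary domains and $u_0\in X$. Assuming
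\begin{equation}\label{DS1}
\lim_{|z|\to\infty}\frac{|F(z)|}{|z|\sqrt{1+|\nabla F(z)|}}=\infty
\end{equation}
and
\begin{equation}\label{DS2}
|F(z)|\le|z|^p\ \hbox{ near $z=0$, for some $p>1$,}
\end{equation}
they proved that $T=\infty$ and that $\|u(t)-c\|_X\le Ce^{-\lambda t}$ for some constants $c,C$. If moreover
\begin{equation}\label{DS3}
F(z)\ge c_0|z|^q\ \hbox{ in $\Rn$, for some $q>1$ and $c_0>0$,}
\end{equation}
their constant $C$ is uniform for bounded $\|\nabla u_0\|_\infty$.

Two questions arise. The first is how $C$ really depends on $u_0$. The second is whether a condition such as \eqref{DS1} is needed at all, since none is needed in convex domains. We answer them as follows.

\begin{itemize}
\item For the model problem, the decay estimate is {\it universal}: for $t>0$ it holds with a constant independent of $u_0$, and we find its exact dependence on $t$.
\item For the conclusions of \cite{DS}, assumption \eqref{DS1} can be replaced with a much weaker one, which involves {\it no coercivity}. Assumption \eqref{DS3} can be dropped, and \eqref{DS2} only affects the value of the rate.
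\item Some assumption at infinity is necessary in {\it every nonconvex domain}, because gradient blowup can occur as soon as the growth of $F$ is more than cubic.
\end{itemize}
To our knowledge, no example of blowup for problem \eqref{HJ} was known before.

\subsection{Main results}

We begin with the model problem. When $u_0$ is merely continuous, solutions are understood in the class
\begin{equation}\label{class}
C(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty)).
\end{equation}

\begin{theorem}\label{thm1}
Let $F(z)=|z|^p$ with $p>1$. For each $u_0\in C(\Ob)$, problem \eqref{HJ} has a unique solution in the class \eqref{class}, and this solution converges to a constant $c(u_0)$ as $t\to\infty$. There exists $C=C(\Omega,p)>0$ such that, for all $t>0$,
\begin{equation}\label{twosided}
C^{-1}\bigl(1+t^{-\frac1{p-1}}\bigr)e^{-\lambda t}
\le\sup_{u_0\in C(\Ob)}\|u(t)-c(u_0)\|_X
\le C\bigl(1+t^{-\frac1{p-1}}\bigr)e^{-\lambda t}.
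\end{equation}
\end{theorem}

We turn to general $F$. Let $\eta=\eta(\Omega)>0$ be the constant defined in \eqref{defeta} below. In place of \eqref{DS1}, we shall assume that there exist $A>0$ and $G\in C^1(\Rn)$ such that
\begin{equation}\label{H}
|F(z)-G(z)|\le A|z|^2,\qquad |\nabla G(z)|\le A|z|^2+\eta\,\frac{G(z)^2}{|z|^2},\qquad |z|\ge1.
\end{equation}
Universal estimates will be obtained under a different hypothesis: for some $p>1$ and $c_0,R_0>0$,
\begin{equation}\label{U}
F(z)\ge c_0|z|^p,\qquad z\cdot\nabla F(z)-F(z)\ge c_0|z|\,|\nabla F(z)|,\qquad |z|\ge R_0.
\end{equation}
To describe the rate, put $b=\nabla F(0)$ and let $\lambda_b>0$ be the second Neumann eigenvalue of $-\Delta-b\cdot\nabla$, which is self-adjoint in $L^2(\Omega,e^{b\cdot x}dx)$. Thus $\lambda_0=\lambda$. Every $\gamma\in(0,\lambda_b)$ will be called {\it admissible}, and so will $\gamma=\lambda_b$ provided that
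\begin{equation}\label{Dini}
\int_0^1\mu(s)\,\frac{ds}s<\infty,\qquad\hbox{where }\ \mu(s)=\sup_{0<|z|\le s}\frac{|F(z)-b\cdot z|}{|z|}.
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{F0} and let $\gamma$ be admissible.

\smallskip
(i) Assume \eqref{H} or \eqref{U}. If $u_0\in X$ and $\|\nabla u_0\|_\infty\le R$, then $T=\infty$ and there exists $c\in\R$ such that
\begin{equation}\label{exp}
\|u(t)-c\|_X\le C(\Omega,F,\gamma,R)\,\|\nabla u_0\|_\infty\,e^{-\gamma t},\qquad t\ge0.
\end{equation}

(ii) Assume \eqref{U}. For each $u_0\in C(\Ob)$, problem \eqref{HJ} has a unique solution in the class \eqref{class}, and there exists $c\in\R$ such that
\begin{equation}\label{univ}
\|u(t)-c\|_X\le C(\Omega,F,\gamma)\bigl(1+t^{-\frac1{p-1}}\bigr)e^{-\gamma t},\qquad t>0.
\end{equation}
\end{theorem}

We say that {\it gradient blowup is generic} for \eqref{HJ} if, for each $\tau>0$, there is a dense open subset $\mathcal O$ of $C(\Ob)$ such that $T(u_0)\le\tau$ for all $u_0\in\mathcal O\cap X$. In that case there are, in particular, smooth initial data of arbitrarily small $L^\infty$ norm which blow up in arbitrarily short time.

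\begin{theorem}\label{thm3}
Assume \eqref{F0}.

\smallskip
(i) Let $\Omega$ be nonconvex and let $\nu_0$ be the outer normal at a point where $\partial\Omega$ has a negative principal curvature (balls having positive curvatures). Suppose that, for some $q>2$, $k\ge1$ and $c_0,A>0$,
\begin{equation}\label{B}
\sgn(\nu_0\cdot z)\,F(z)\ge c_0|z|^q|\nu_0\cdot z|^k-A(1+|z|^2),\qquad z\in\Rn.
\end{equation}
Then gradient blowup is generic.

\smallskip
(ii) Let $F$ be positively homogeneous of degree $m>3$, and of class $C^2$ near a point $z_0\ne0$ where $F(z_0)=0$ and $\nabla F(z_0)\ne0$. Then there is a smooth domain in which gradient blowup is generic.
\end{theorem}

Theorems \ref{thm2} and \ref{thm3} combine into necessary and sufficient conditions. Let us call the pair $(\Omega,F)$ {\it global} if $T(u_0)=\infty$ for all $u_0\in X$.

\begin{corollary}\label{cor}
(i) A domain $\Omega$ is convex if and only if $(\Omega,F)$ is global for every $F$ satisfying \eqref{F0}.

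\smallskip
(ii) Let $\Omega$ be nonconvex, let $q\ge0$ and let $k\ge1$ be an odd integer. The pair $\bigl(\Omega,|z|^q(\nu_0\cdot z)^k\bigr)$ is global for every unit vector $\nu_0$ if and only if $q\le2$.

\smallskip
(iii) Let $F$ be positively homogeneous of degree $m>1$, with $F$ of class $C^2$ and $\nabla F\ne0$ in $\Rn\setminus\{0\}$. Then $(\Omega,F)$ is global for every domain $\Omega$ if and only if $m\le3$ or $F$ has no zero in $\Rn\setminus\{0\}$.
\end{corollary}

\begin{remark}\label{rem1}
(i) Theorem \ref{thm2}(i) contains Theorems 1.1 and 1.2 of \cite{DS}. Indeed, \eqref{DS1} implies \eqref{H} with $G=F$, for any $\eta>0$, while \eqref{DS2} implies $b=0$ and \eqref{Dini}.

\smallskip
(ii) By Young's inequality, \eqref{H} also holds in every domain when
\begin{equation}\label{easy}
|\nabla F(z)|\le C\bigl(1+|z|^2+|F(z)|\bigr),\qquad z\in\Rn.
\end{equation}
This covers all polynomials of degree at most $3$ vanishing at $0$. It also covers functions of faster growth, such as $|z_1|^p$, $e^{z_1}-1$ and $|z|^2z_1^k$, for which \eqref{DS1} fails when $n\ge2$. Condition \eqref{U} holds for $\exp(|z|^p)-1$, and for any $C^1$ function which is positively homogeneous of degree $p>1$ and positive away from $0$.

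\smallskip
(iii) By Corollary \ref{cor}(ii) with $k=1$, the term $A|z|^2$ in the bound on $\nabla G$ in \eqref{H} cannot be replaced with $A|z|^q$ for any $q>2$, in any nonconvex domain. We do not know whether the smallness of $\eta$ is necessary.
\end{remark}

\begin{remark}\label{rem2}
(i) For convex domains, the well-posedness statement in Theorem \ref{thm1} is due to \cite{BD}. In that case the upper bound in \eqref{twosided} could also be deduced from \cite{DS}, after iterating the estimate $\|\nabla u(t)\|_\infty^p\le C\osc u(s)/(t-s)$ of \cite[Theorem 1.2]{BD}. The proof of that estimate uses convexity.

\smallskip
(ii) Cubic growth is familiar as a sufficient condition for Lipschitz estimates with $x$-dependent Hamiltonians, from the work of Ishii and Lions \cite{IL} and Barles \cite{Ba2}. For $\eta=0$, our gradient bound is an adaptation of their method. Ley and Nguyen \cite{LN} extended that method to Hamiltonians of arbitrary growth in the periodic setting, assuming superquadratic coercivity. They allow some rough perturbations that \eqref{H} does not cover. On the other hand, \eqref{H} allows $F$ to be supercubic, noncoercive and sign-changing at the same time.
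\end{remark}

\subsection{Organization of the paper and main ideas of proofs}

Section \ref{sec2} gives the gradient bound under \eqref{H}. As in \cite{DS}, we exploit the fact that $u_t$ is bounded. Instead of differentiating the equation, however, we double the variables as in \cite{IL,Ba2}, with a weighted distance that excludes boundary maxima. Similar weights are used in \cite{Pa}; see also \cite{BDL} for the method under Neumann conditions. The concavity of the modulus of continuity absorbs the terms $A|z|^2$ in \eqref{H}. To absorb the last term, we use second variations in which the two points move in the same direction at different speeds. This plays the role of the Hessian term in the Bernstein argument of \cite{DS}.

Section \ref{sec3} shows that any solution with bounded gradient converges exponentially, with controlled constants. A Harnack-type argument, classical in spirit, reduces the oscillation by a fixed factor in each unit of time. An energy estimate then identifies the rate. No sign condition is involved.

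Section \ref{sec4} contains the universal estimates and the proofs of Theorems \ref{thm1} and \ref{thm2}. We first bound the gradient linearly by the oscillation. This uses a change of unknown, as in the Bernstein-type estimates of \cite{BD,SZ} and the weak Bernstein method of \cite{Ba1}. The growth of $\int_\Omega u$ then forces an oscillation of large size $\ell$ to be halved within a time of order $\ell^{1-p}$.

Section \ref{sec5} is devoted to blowup. The following heuristic explains the mechanism. If $\Omega=\{x_2>-x_1^2/2\}$ near the origin of $\R^2$, the boundary condition reads $u_{x_2}=-x_1u_{x_1}$. Along the boundary, the autonomous term $-|\nabla u|^qu_{x_2}$ therefore acts like $x_1|u_{x_1}|^qu_{x_1}$, which steepens increasing profiles at $x_1=0$. For the proof, we construct a rising subsolution and a descending supersolution, with infinite slopes, on two regions which touch at a boundary point. Pairs of singular barriers were used by Angenent and Fila \cite{AF} to produce interior gradient blowup for a different, one-dimensional equation.

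The Appendix states the local theory that we take from \cite{DS} and proves the calculus lemma used for doubling the variables.

\section{Global existence and boundedness}\label{sec2}

The purpose of this section is the following result.

\begin{proposition}\label{propglob}
Assume \eqref{F0} and \eqref{H}. If $u_0\in X$ and $\|\nabla u_0\|_\infty\le R$, then $T=\infty$ and $\sup_{t\ge0}\|\nabla u(t)\|_\infty\le C(\Omega,F,R)$.
\end{proposition}

By the uniform exterior ball condition, there is $K\ge0$ such that
\begin{equation}\label{ball}
(x-y)\cdot\nu(x)\ge-K|x-y|^2,\qquad x\in\partial\Omega,\ y\in\Ob.
\end{equation}
Fix $\phi\in C^2_c(\Rn)$ with $\partial_\nu\phi>K$ on $\partial\Omega$, for instance a truncated multiple of the signed distance, and set
$$\rho(x,y)=|x-y|\,e^{\phi(x)+\phi(y)}.$$
This function is comparable to $|x-y|$. The next lemma is proved in the Appendix.

\begin{lemma}\label{twopoint}
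There exists $C_0=C_0(\Omega)\ge1$ with the following property. Let $v\in C^2(\Ob)$ satisfy $\partial_\nu v=0$ on $\partial\Omega$, and let $\omega\in C^2([0,\infty))$ satisfy $\omega'>0\ge\omega''$. Suppose that $v(x)-v(y)-\omega(\rho(x,y))$ attains its maximum over $\Ob\times\Ob$ at a point $(x,y)$ where $0<\rho\le1/C_0$. Put
$$w=\omega'(\rho),\qquad \xi_s=s\nabla v(x)+(1-s)\nabla v(y),\quad 0\le s\le1.$$
Then $x,y\in\Omega$ and, for all $s\in[0,1]$ and $a_0,a_1\in\R$,
\begin{gather}
|\xi_1-\xi_0|\le C_0w\rho,\qquad w/C_0\le|\xi_s|\le C_0w,\label{tp1}\\
\Delta v(x)-\Delta v(y)\le C_0w\rho+\omega''(\rho)/C_0,\label{tp2}\\
a_1^2\Delta v(x)-a_0^2\Delta v(y)\le C_0w\Bigl(\frac{(a_1-a_0)^2}\rho+\rho\,(a_0^2+a_1^2)\Bigr).\label{tp3}
\end{gather}
\end{lemma}

The constant in \eqref{H} is
\begin{equation}\label{defeta}
\eta=\frac1{32\,C_0^4}.
\end{equation}
Proposition \ref{propglob} will follow from a purely elliptic estimate.

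\begin{proposition}\label{propell}
Assume \eqref{H}. There exist $B=B(\Omega,A)$ and $C=C(\Omega)$ such that, if $v\in C^2(\Ob)$ satisfies $|\Delta v+F(\nabla v)|\le M$ in $\Omega$ and $\partial_\nu v=0$ on $\partial\Omega$, then
$$\|\nabla v\|_\infty\le C\bigl(1+\sqrt M\bigr)e^{B\osc v}.$$
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it Choice of the modulus.} Set
$$A_1=C_0^3A+2,\qquad B=7C_0A_1,\qquad \Lambda=\bigl(C_0+\sqrt M\bigr)e^{B\osc v},\qquad \omega(\rho)=\frac1B\log(1+B\Lambda\rho).$$
Then $\omega'=\Lambda e^{-B\omega}$, $\omega''=-B(\omega')^2$ and $\rho\,\omega'(\rho)<1/B$. Since $\omega(\rho)\le\Lambda\rho$, it suffices to prove that $v(x)-v(y)-\omega(\rho(x,y))\le0$ in $\Ob\times\Ob$.

Suppose that this function has a positive maximum, at $(x,y)$. There we have $\rho>0$ and $\omega(\rho)<\osc v$, so that
$$w:=\omega'(\rho)\ge C_0+\sqrt M,\qquad \sigma:=w\rho<1/B\le1/A_1.$$
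In particular $\rho\le1/C_0$. Lemma \ref{twopoint} applies, and $|\xi_s|\ge1$. Define
$$g(s)=w^{-2}G(\xi_s),\qquad D=g(1)-g(0),\qquad g_*=\min_{[0,1]}|g|,\qquad E=\frac{\sigma g_*^2}{4C_0}.$$
From \eqref{H}, \eqref{tp1} and $M\le w^2$ we get
\begin{equation}\label{ode}
|g'|\le C_0^3\sigma\,(A+\eta g^2)\quad\hbox{on }[0,1]
\end{equation}
and
$$|w^{-2}\Delta v(x)+g(1)|\le A_1-1,\qquad |w^{-2}\Delta v(y)+g(0)|\le A_1-1.$$
We divide \eqref{tp2} and \eqref{tp3} by $w^2$ and use $C_0\sigma\le w^2$. This gives
\begin{equation}\label{Dlow}
D\ge B/C_0-2A_1=5A_1
\end{equation}
and
\begin{equation}\label{quad}
a_0^2\,g(0)-a_1^2\,g(1)\le\frac{C_0}\sigma(a_1-a_0)^2+A_1(a_0^2+a_1^2),\qquad a_0,a_1\in\R.
\end{equation}

{\bf Step 2.} {\it Variations with different speeds.} We claim that
\begin{equation}\label{claimE}
E\le g_*/2\qquad\hbox{and}\qquad 3E\le D+5A_1.
\end{equation}
This is clear if $g_*=0$. Otherwise $g$ has a constant sign. Suppose that $g>0$. The choice $(a_0,a_1)=(1,0)$ in \eqref{quad} yields $g_*\le C_0/\sigma+A_1\le2C_0/\sigma$. This is the first inequality, and it shows that $h:=\sigma g_*/(2C_0)\le1$. The choice $(a_0,a_1)=(1+h,1)$ now yields
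$$2hg_*-D\le C_0h^2/\sigma+5A_1.$$
Since $2hg_*=4E$ and $C_0h^2/\sigma=E$, this is the second inequality. If $g<0$, the choices $(0,1)$ and $(1,1+h)$ lead to the same two inequalities.

\smallskip
{\bf Step 3.} {\it Conclusion.} At any $s$ where $|g(s)|\le2g_*+2$, we have $g(s)^2\le8g_*^2+8$. By \eqref{ode}, \eqref{defeta} and \eqref{claimE}, it follows that
$$|g'(s)|\le\sigma(C_0^3A+1)+E\le1+E\le1+g_*/2.$$
Starting from a point where $|g|=g_*$, we see that $|g|$ cannot reach the value $2g_*+2$ in $[0,1]$. Thus $|g'|\le1+E$ on all of $[0,1]$, and
$$D\le1+E\le1+(D+5A_1)/3.$$
Hence $D\le(3+5A_1)/2\le4A_1$, in contradiction with \eqref{Dlow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propglob}]
Let $t_0$ be given by Proposition \ref{local}(iii), which provides the required bound on $[0,t_0]$. For $t\in[t_0,T)$, Proposition \ref{local}(ii),(iii) shows that $\|u_t(t)\|_\infty$ and $\osc u(t)$ are at most $C(\Omega,F,R)$. Proposition \ref{propell}, applied to $v=u(t)$, then bounds $\|\nabla u(t)\|_\infty$ in the same way. Consequently $T=\infty$.
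\end{proof}

\section{Exponential convergence of global bounded solutions}\label{sec3}

In this section nothing is assumed about $F$ at infinity.

\begin{proposition}\label{propconv}
Assume \eqref{F0} and let $\gamma$ be admissible. Let $u_0\in X$ be such that $T=\infty$ and $\sup_{t\ge0}\|\nabla u(t)\|_\infty\le R$. Then \eqref{exp} holds for some $c\in\R$, and $\|u(t)-c\|_\infty\le\osc u(t)$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $\Omega,F,\gamma,R$. We have $|F(\nabla u)|\le L|\nabla u|$ with $L=\max_{|z|\le R}|\nabla F(z)|$. Put
$$M(t)=\max_{\Ob}u(t),\qquad m(t)=\min_{\Ob}u(t),\qquad \Theta(t)=M(t)-m(t).$$
Let $S(t)$ be the Neumann heat semigroup. Its kernel at time $1$ is continuous and positive on $\Ob\times\Ob$, so that
\begin{equation}\label{kernel}
C^{-1}\int_\Omega f\le S(1)f\le C\int_\Omega f\qquad\hbox{for } f\ge0.
\end{equation}

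{\bf Step 1.} {\it Smoothing.} For $s\ge0$ and $0<t\le1$, the variation of constants formula and \eqref{semigroup} give
$$\|\nabla u(s+t)\|_\infty\le C\min\bigl(\|\nabla u(s)\|_\infty,\,t^{-1/2}\Theta(s)\bigr)+CL\int_0^t(t-\tau)^{-1/2}\|\nabla u(s+\tau)\|_\infty\,d\tau.$$
By the singular Gronwall lemma \cite[Lemma 7.1.1]{He}, we obtain
\begin{equation}\label{sm1}
\sup_{0\le t\le1}\|\nabla u(t)\|_\infty\le C\|\nabla u_0\|_\infty,\qquad \|\nabla u(s+1)\|_\infty\le C\Theta(s).
\end{equation}
Next, for $a\in\R$, the function $v=(u-a)^2$ satisfies $\partial_\nu v=0$ and
$$v_t-\Delta v\le2L|u-a|\,|\nabla u|-2|\nabla u|^2\le L^2v/2.$$
Hence $v(s+1)\le e^{L^2/2}S(1)v(s)$, and \eqref{kernel} implies
\begin{equation}\label{sm2}
\Theta(s+1)\le C\|u(s)-a\|_{L^2(\Omega)},\qquad s\ge0,\ a\in\R.
\end{equation}

{\bf Step 2.} {\it Decay of the oscillation.} Fix $s\ge0$ and $\eps>0$. For $t\ge s$, let $v$ be either $(u-m(s)+\eps)^{1/2}$ or $(M(s)-u+\eps)^{1/2}$. Then $\partial_\nu v=0$ and
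$$v_t-\Delta v\ge\frac{|\nabla v|^2}v-L|\nabla v|\ge-\frac{L^2}4v,$$
so that $v(s+1)\ge e^{-L^2/4}S(1)v(s)$. Using \eqref{kernel} and letting $\eps\to0$, we find $\delta\in(0,1)$, independent of $s$, such that
$$\sqrt{m(s+1)-m(s)}\ge\frac\delta{|\Omega|}\int_\Omega\sqrt{u(s)-m(s)},\qquad
\sqrt{M(s)-M(s+1)}\ge\frac\delta{|\Omega|}\int_\Omega\sqrt{M(s)-u(s)}.$$
The two integrands add up to at least $\sqrt{\Theta(s)}$. Adding and squaring, we get $\Theta(s)-\Theta(s+1)\ge\delta^2\Theta(s)/2$. Together with \eqref{sm1} and $\Theta(0)\le C\|\nabla u_0\|_\infty$, this provides $\gamma_0>0$ such that
\begin{equation}\label{rough}
\Theta(t)+\|\nabla u(t)\|_\infty\le C_1\|\nabla u_0\|_\infty\,e^{-\gamma_0t},\qquad t\ge0.
\end{equation}
The nested intervals $[m(t),M(t)]$ therefore shrink to a point $c$, and $\|u(t)-c\|_\infty\le\Theta(t)$.

\smallskip
{\bf Step 3.} {\it Identification of the rate.} Let $\pi$ be the probability measure on $\Omega$ proportional to $e^{b\cdot x}dx$, and set
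$$a(t)=\int u(t)\,d\pi,\qquad y(t)=\int(u(t)-a(t))^2\,d\pi,\qquad \beta(t)=\lambda_b^{-1/2}\mu\bigl(C_1Re^{-\gamma_0t}\bigr),$$
with $\mu$ as in \eqref{Dini}. Then $\beta(t)\to0$ as $t\to\infty$, and $\beta\in L^1(0,\infty)$ if \eqref{Dini} holds. We integrate by parts and use \eqref{rough} and the Poincar\'e inequality $\lambda_by\le\int|\nabla u|^2d\pi$, to obtain
$$\frac{y'}2=-\int|\nabla u|^2d\pi+\int\bigl(F(\nabla u)-b\cdot\nabla u\bigr)(u-a)\,d\pi\le-(1-\beta)\int|\nabla u|^2d\pi.$$
Choose $t_1$ such that $\beta\le1$ on $[t_1,\infty)$. On this interval $y'\le-2\lambda_b(1-\beta)y$, while $y\le\Theta(0)^2$ at all times. Since $\gamma$ is admissible, it follows that $y(t)^{1/2}\le C\Theta(0)e^{-\gamma t}$ for $t\ge0$. By \eqref{sm2} and \eqref{sm1}, this yields \eqref{exp} for $t\ge2$. For $t\le2$ we use \eqref{rough}.
\end{proof}

\section{Universal estimates and proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

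The main step is the following bound, in which the initial data do not appear.

\begin{proposition}\label{propuniv}
Assume \eqref{F0} and \eqref{U}, and let $u_0\in X$. Then $T=\infty$ and
$$\osc u(t)+\|\nabla u(t)\|_\infty\le C(\Omega,F)\bigl(1+t^{-\frac1{p-1}}\bigr),\qquad t>0.$$
\end{proposition}

We first control the gradient by the oscillation.

\begin{lemma}\label{lemgrad}
Assume \eqref{F0} and \eqref{U}. Let $u_0\in X$ and $\ell\ge\max(1,\osc u_0)$. Then
$$\|\nabla u(t)\|_\infty\le C(\Omega,F)\bigl(\ell+(\ell/t)^{1/p}\bigr),\qquad 0<t<T.$$
\end{lemma}

\begin{proof}
Define $v$ by $\ell e^{-v}=\ell+\max u_0-u$. Then $-\log2\le v\le0$, $\partial_\nu v=0$ and
$$v_t-\Delta v=H(v,\nabla v),\qquad H(a,\xi):=\ell^{-1}e^aF(\ell e^{-a}\xi)-|\xi|^2.$$
Let $a\le0$ and $|\xi|\ge R_0$, and write $z=\ell e^{-a}\xi$, so that $|z|\ge\ell|\xi|\ge R_0$. By \eqref{U},
\begin{equation}\label{Hder}
\begin{gathered}
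H_a=-\ell^{-1}e^a\bigl(z\cdot\nabla F(z)-F(z)\bigr)\le-c_0|\xi|\,|\nabla F(z)|,\qquad |H_\xi|\le|\nabla F(z)|+2|\xi|,\\
|\nabla F(z)|\ge F(z)/|z|\ge c_0(\ell|\xi|)^{p-1}.
\end{gathered}
\end{equation}
Put $\zeta(t)=N\bigl(1+(\ell^{p-1}t)^{-1/p}\bigr)$, where $N\ge C_0(1+R_0)$ will depend only on $\Omega$ and $F$. Since $|\nabla u|\le2\ell|\nabla v|$, it is enough to show that
$$\Phi(x,y,t):=v(x,t)-v(y,t)-\zeta(t)\rho(x,y)\le0.$$

This is true for small $t$, because $\nabla v$ is bounded near $t=0$. If it fails at some time $t_1<T$, then $\Phi$ has a positive maximum over $\Ob\times\Ob\times(0,t_1]$, at a point $(x,y,t)$. There $\Phi_t\ge0$ and $0<\rho\le(\log2)/N\le1/C_0$. We apply Lemma \ref{twopoint} with $\omega(\rho)=\zeta(t)\rho$. Using $\zeta'\ge-\zeta/t$ and \eqref{tp2}, we get
$$-\frac{\zeta\rho}t\le v_t(x,t)-v_t(y,t)\le C_0\zeta\rho+H(v(x,t),\xi_1)-H(v(y,t),\xi_0).$$
Now $v(x,t)-v(y,t)>\zeta\rho$ and $|\xi_1-\xi_0|\le C_0\zeta\rho$. By the mean value theorem and \eqref{Hder}, there is an intermediate point $(a,\xi)$, with $|\xi|\ge\zeta/C_0\ge N/C_0$, at which
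$$\bigl(c_0|\xi|-C_0\bigr)|\nabla F(z)|\le\frac1t+C_0+2C_0|\xi|.$$
For $N$ large, the last inequality in \eqref{Hder} and $\ell\ge1$ then give $\frac14c_0^2\ell^{p-1}|\xi|^p\le1/t$. But $\ell^{p-1}|\xi|^p\ge(N/C_0)^p/t$, which is a contradiction for $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propuniv}]
Lemma \ref{lemgrad} implies $T=\infty$. Recall that $\Theta(t)=\osc u(t)$ is nonincreasing. We claim that there are $\ell_0\ge1$ and $C_1>0$, depending only on $\Omega,F$, such that
\begin{equation}\label{halving}
\ell\ge\ell_0\ \hbox{ and }\ \Theta(s)\le2\ell\quad\Longrightarrow\quad\Theta(s+C_1\ell^{1-p})\le\ell.
\end{equation}
Indeed, Lemma \ref{lemgrad}, applied from time $s$, gives $\|\nabla u(t)\|_\infty\le C\ell$ for $t\ge s+\ell^{1-p}$. If also $\Theta(t)>\ell$, then the Morrey and Poincar\'e inequalities yield
$$\ell^{n+p}\le C\int_\Omega|\nabla u(t)|^{n+p}\le C\ell^n\int_\Omega|\nabla u(t)|^p.$$
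Since $F(z)\ge c_0|z|^p-C$ in $\Rn$, at such times we have
$$\frac d{dt}\int_\Omega u=\int_\Omega F(\nabla u)\ge C^{-1}\ell^p,$$
provided $\ell_0$ is large. On the other hand, for $t\ge s$, $\int_\Omega u(t)$ stays in an interval of length $2\ell|\Omega|$. These times therefore form an interval of length at most $C\ell^{1-p}$, which proves \eqref{halving}.

Let $\ell\ge\ell_0$ and pick an integer $J\ge1$ with $\Theta(0)\le2^J\ell$. We apply \eqref{halving} successively with $2^{J-1}\ell,\dots,2\ell,\ell$. Whatever the value of $J$, this gives
$$\Theta(t)\le\ell\quad\hbox{for }t\ge C_2\ell^{1-p},\qquad C_2=\frac{C_1}{1-2^{1-p}}.$$
Given $t>0$, take $\ell=\ell_0+(2C_2/t)^{1/(p-1)}$. Then $\Theta(t)\le\Theta(t/2)\le\ell$, and Lemma \ref{lemgrad}, applied from time $t/2$, gives $\|\nabla u(t)\|_\infty\le C\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) We have $T=\infty$ and $\sup_{t\ge0}\|\nabla u(t)\|_\infty\le C(\Omega,F,R)$. Under \eqref{H} this is Proposition \ref{propglob}, and under \eqref{U} it follows from Propositions \ref{propuniv} and \ref{local}(iii). We conclude by Proposition \ref{propconv}.

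\smallskip
(ii) First let $u_0\in X$. By Proposition \ref{propuniv}, we may apply Proposition \ref{propconv} to $u(1+\cdot)$ with $R=R(\Omega,F)$. This proves \eqref{univ} for $t\ge1$. For $t\le1$ we use Proposition \ref{propuniv} and $\|u(t)-c\|_\infty\le\osc u(t)$.

Now let $u_0\in C(\Ob)$ be the uniform limit of functions $u_{0,j}\in X$. By \eqref{contr}, the corresponding solutions converge uniformly on $\Ob\times[0,\infty)$ to a continuous function $u$. For each $s>0$, Proposition \ref{propuniv} ensures that $u(s)\in X$. By \eqref{contr} again, $u(s+\cdot)$ is the classical solution with initial data $u(s)$. Thus $u$ is a solution in the class \eqref{class}, and \eqref{univ} follows from the estimate for $u(s+\cdot)$ as $s\to0$. For uniqueness, apply \eqref{contr} from time $s$ and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Condition \eqref{U} holds and $\gamma=\lambda$ is admissible. By Theorem \ref{thm2}(ii), only the lower bound in \eqref{twosided} remains to be proved. Let $\varphi\in C^2(\Ob)$ be a Neumann eigenfunction for $\lambda$, with $\int_\Omega\varphi^2=1$. Note that $\int_\Omega\varphi=0$.

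First take $u_0=\eps\varphi$ with $0<\eps\le1$. By \eqref{exp}, $\|\nabla u(t)\|_\infty\le C\eps e^{-\lambda t}$. Therefore
$$e^{\lambda t}\int_\Omega\bigl(u(t)-c(u_0)\bigr)\varphi=\eps+\int_0^te^{\lambda s}\int_\Omega|\nabla u|^p\varphi\,dx\,ds\ge\eps-C\eps^p.$$
Fixing $\eps$ small, we see that the supremum in \eqref{twosided} is at least $C^{-1}e^{-\lambda t}$ for all $t>0$.

Next let $0<t\le\delta$ and take $u_0=N\varphi$ with $N=(\delta/t)^{1/(p-1)}\ge1$. By \eqref{barrier}, we have $\|u(t)-N\varphi\|_\infty\le CtN^p=C\delta N$. If $\delta=\delta(\Omega,p)$ is small, then
$$2\|u(t)-c(u_0)\|_\infty\ge\osc u(t)\ge\tfrac12N\osc\varphi.$$
The two bounds together give the result.
\end{proof}

\section{Gradient blowup and proofs of Theorem \ref{thm3} and Corollary \ref{cor}}\label{sec5}

We work near a boundary point, in orthonormal coordinates $x=(x',x_n)$ centered at that point, in which $\Omega$ is locally given by
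$$x_n>f(x'),\qquad f(0)=0,\quad\nabla f(0)=0.$$
The function $F$ is expressed in the same orthonormal basis $e_1,\dots,e_n$. We set
$$P_r=\{|x'|\le r,\ |x_n|\le r\},\qquad Q_r=P_r\cap\Ob.$$
The radius $r$ is always so small that $Q_r=P_r\cap\{x_n\ge f(x')\}$ and $|\nabla f|\le1/2$ for $|x'|\le r$. In particular $|f|\le r/2$ there. Both parts of Theorem \ref{thm3} will follow from one criterion.

\begin{proposition}\label{propbu}
Assume \eqref{F0}, and let $k\ge1$ and $m>k+2$. Suppose that there are functions $\psi_+,\psi_-$ and constants $c_1,C_1>0$ such that, for all small $r>0$ and for both signs:
\begin{itemize}
\item[(a)] $\psi_\pm(0)=0$ and $\psi_\pm\mp x_1$ is $\frac14$-Lipschitz in $P_r$;
\item[(b)] on $D_\pm:=Q_r\cap\{\psi_\pm\ge0\}$, we have $\psi_\pm\le\pm2x_1$, and $x_1\ne0$ unless $x'=0$;
\item[(c)] $\psi_\pm$ is $C^2$ near each point of $Q_r\cap\{\psi_\pm>0\}$; at such a point $|D^2\psi_\pm|\le C_1/\psi_\pm$, and $\partial_\nu\psi_\pm<0$ if the point lies on $\partial\Omega$;
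\item[(d)] on $Q_r\cap\{\psi_\pm>0\}$, we have
$$\pm F\bigl(\pm h(\nabla\psi_\pm-je_n)\bigr)\ge c_1h^m\psi_\pm^k-C_1h^2\qquad\hbox{for all } h\ge1,\ 0\le j\le r.$$
\end{itemize}
Then gradient blowup is generic.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it Singular barriers.} Since $m>k+2$, we can fix $\beta\in(0,1)$ so small that
\begin{equation}\label{beta}
k-(1-\beta)m<\beta-2.
\end{equation}
Define
$$V_\pm=\psi_\pm^\beta-(x_n-r/2)_+^3\qquad\hbox{on }D_\pm.$$
At points where $\psi_\pm>0$, we have $\nabla V_\pm=h(\nabla\psi_\pm-je_n)$ with
$$h=\beta\psi_\pm^{\beta-1},\qquad j=3(x_n-r/2)_+^2/h.$$
As $\psi_\pm\le2r$, we have $h\ge1$ and $0\le j\le r$ for small $r$. By (a) and (c), $|\Delta V_\pm|+h^2\le C\psi_\pm^{\beta-2}$, with $C$ independent of $r$. Hence (d) and \eqref{beta} show that, for all small $r$,
\begin{equation}\label{sub}
\Delta V_\pm\pm F(\pm\nabla V_\pm)\ge c_1\beta^m\psi_\pm^{k-(1-\beta)m}-C\psi_\pm^{\beta-2}\ge2\qquad\hbox{on }Q_r\cap\{\psi_\pm>0\}.
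\end{equation}
Since $j=0$ on $\partial\Omega\cap Q_r$, we also have
\begin{equation}\label{subbc}
\partial_\nu V_\pm<0\qquad\hbox{on }\partial\Omega\cap Q_r\cap\{\psi_\pm>0\}.
\end{equation}

{\bf Step 2.} {\it Choice of the initial data.} Fix such an $r$ and let $U\in C(\Ob)$ satisfy
\begin{equation}\label{cusp}
U(x)=U(0)+3\sgn(x_1)|x_1|^\beta\qquad\hbox{in }Q_r.
\end{equation}
We claim that, for all small $\eps>0$,
\begin{equation}\label{claimT}
u_0\in X,\quad\|u_0-U\|_\infty<\eps\quad\Longrightarrow\quad T(u_0)\le2\eps.
\end{equation}
We may assume $U(0)=0$. By (b),
$$\pm U-V_\pm\ge|x_1|^\beta+(x_n-r/2)_+^3\ge0\qquad\hbox{on }D_\pm.$$
By (b) and compactness, there is also $\delta>0$ such that $\pm U-V_\pm\ge3\delta$ on
$$\Gamma_\pm:=D_\pm\cap\bigl(\{|x'|=r\}\cup\{x_n=r\}\bigr).$$
Choose $\varphi\in C^2(\Ob)$ with $\partial_\nu\varphi=0$ and $\|\varphi-U\|_\infty\le\delta$, for instance $\varphi=S(s)U$ with $s$ small. Put $K_1=\|\Delta\varphi+F(\nabla\varphi)\|_\infty$ and let $0<\eps<\delta/(2+2K_1)$.

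Suppose that $u_0$ is as in \eqref{claimT} but $T(u_0)>2\eps$. By \eqref{barrier},
$$\|u(t)-U\|_\infty\le\eps+2\delta+K_1t.$$
The continuous functions
$$Z_\pm(x,t)=V_\pm(x)+t-\eps\mp u(x,t),\qquad (x,t)\in D_\pm\times[0,2\eps],$$
therefore satisfy $Z_\pm\le0$ at $t=0$, and $Z_\pm\le-\delta+(1+K_1)t<0$ on $\Gamma_\pm\times[0,2\eps]$.

\smallskip
{\bf Step 3.} {\it Comparison.} Assume that $Z_\pm$ has a positive maximum, at $(x,t)$. Then $t>0$, $|x'|<r$ and $x_n<r$. There are three cases.

If $\psi_\pm(x)>0$ and $x\in\Omega$, then $\nabla u=\pm\nabla V_\pm$ at $(x,t)$. By \eqref{sub},
$$0\le(\partial_t-\Delta)Z_\pm=1-\Delta V_\pm\mp F(\pm\nabla V_\pm)\le-1,$$
which is absurd.

If $\psi_\pm(x)>0$ and $x\in\partial\Omega$, then $\partial_\nu V_\pm=\partial_\nu Z_\pm\ge0$ at $(x,t)$, contrary to \eqref{subbc}.

If $\psi_\pm(x)=0$, consider for small $s>0$ the point
$$x^s=\bigl(x'\pm se_1,\ x_n+f(x'\pm se_1)-f(x')\bigr)\in Q_r.$$
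We have $|x^s-x|\le2s$, so that $\psi_\pm(x^s)\ge s/2$ by (a). As $u(t)$ is Lipschitz, it follows that
$$Z_\pm(x^s,t)-Z_\pm(x,t)\ge(s/2)^\beta-Cs>0$$
for small $s$. This contradicts maximality.

We conclude that $Z_+\le0$ and $Z_-\le0$. But the origin belongs to $D_+\cap D_-$, and
$$Z_+(0,2\eps)+Z_-(0,2\eps)=2\eps>0.$$
This contradiction proves \eqref{claimT}.

\smallskip
{\bf Step 4.} {\it Density.} Let $U_*\in C(\Ob)$. The supremum norm on $Q_r$ of $U_*(0)+3\sgn(x_1)|x_1|^\beta-U_*$ tends to $0$ with $r$. Extend this function continuously to $\Ob$ with the same norm and add it to $U_*$. The result satisfies \eqref{cusp}. Thus the functions $U$ considered in Step 2, for all small $r$, are dense in $C(\Ob)$. Given $\tau>0$, we take for $\mathcal O$ the union of the corresponding open balls in \eqref{claimT}, with radii $\eps\le\tau/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
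A boundary point with a negative principal curvature exists. Otherwise $\Ob$ would be connected and locally convex, hence convex by the Tietze-Nakajima theorem. We center the coordinates at the given point, so that $\nu_0=-e_n$, and choose the tangential axes so that
$$-\nabla f(x')=\mathcal Kx'+O(|x'|^{1+\alpha}),\qquad \mathcal K={\rm diag}(\kappa_1,\dots,\kappa_{n-1}),\qquad \kappa:=\kappa_1=\max_i\kappa_i>0.$$
With $\varrho=|x'|$ and a constant $L>0$ to be fixed, we set
$$\chi(\varrho)=\frac\varrho8-L\varrho^{1+\alpha},\qquad s_\pm(x')=\pm x_1-\chi(\varrho),\qquad \psi_\pm=s_\pm\,e^{-\kappa x_n/2}.$$
For small $r$ we have $0<\chi'\le1/8$ on $[0,r]$, and (a) and (b) follow. Where $\psi_\pm>0$ we have $\varrho\ge\psi_\pm/2>0$. Hence $\psi_\pm$ is smooth there, and $|D^2\psi_\pm|\le C/\varrho\le2C/\psi_\pm$.

To check the boundary inequality, we use $\chi'\ge0$ and $\mathcal Kx'\cdot x'\le\kappa\varrho^2$ to get
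$$\mathcal Kx'\cdot\nabla s_\pm\ge\kappa\bigl(\pm x_1-\varrho\chi'(\varrho)\bigr)=\kappa s_\pm+\kappa\alpha L\varrho^{1+\alpha}.$$
Since $|\nabla s_\pm|\le2$, we can fix $L$ so large that $-\nabla f\cdot\nabla s_\pm\ge\kappa s_\pm$ for small $\varrho>0$. The vector $(-\nabla f,1)$ is an inner normal, and
$$(-\nabla f,1)\cdot\nabla\psi_\pm\ge\kappa\psi_\pm-\frac\kappa2\psi_\pm=\frac\kappa2\psi_\pm.$$
This proves (c).

Finally, the vector $z=\pm h(\nabla\psi_\pm-je_n)$ satisfies
$$\nu_0\cdot z=\pm h\Bigl(\frac\kappa2\psi_\pm+j\Bigr),\qquad \frac34h\le|z|\le2h.$$
Thus \eqref{B} gives (d) with $m=q+k>k+2$, and Proposition \ref{propbu} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
By Euler's identity, $z_0\cdot\nabla F(z_0)=0$. By homogeneity and the choice of the basis, we may therefore assume that $z_0=e_1$ and $\nabla F(e_1)=-ae_n$ with $a>0$. Let $\Omega$ be any smooth domain which coincides with $\{x_n>-x_1^2/2\}$ near the origin, and set
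$$\psi_\pm=\pm x_1e^{-x_n/2}-|x'|^4.$$
For small $r$, on $D_\pm$ we have $\pm x_1=|x_1|$ and $|x'|^4\le2|x_1|$. Properties (a), (b) and the bound on $D^2\psi_\pm$ are then clear. The vector $x_1e_1+e_n$ is an inner normal and, where $\psi_\pm>0$,
$$(x_1e_1+e_n)\cdot\nabla\psi_\pm=\tfrac12|x_1|e^{-x_n/2}-4|x'|^2x_1^2>0.$$
This proves (c).

For (d), we write $\pm(\nabla\psi_\pm-je_n)=e^{-x_n/2}(e_1+d)$, where
$$d'=\mp4e^{x_n/2}|x'|^2x',\qquad d_n=\mp\theta,\qquad \theta:=\tfrac12|x_1|+je^{x_n/2}.$$
We have $\psi_\pm/4\le\theta\le3r$ and $|d'|^2\le C|x'|^6\le Cr^2\theta$, so that $|d|^2\le Cr\theta$. For small $r$, Taylor's formula gives
$$\pm F(e_1+d)\ge a\theta-C|d|^2\ge a\theta/2\ge a\psi_\pm/8.$$
By homogeneity, (d) holds with $k=1$. Since $m>3$, Proposition \ref{propbu} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For convex $\Omega$, see Remark \ref{convex}. For nonconvex $\Omega$, apply Theorem \ref{thm3}(i) to the polynomial $F(z)=|z|^4\,\nu_0\cdot z$.

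\smallskip
(ii) If $q>2$, Theorem \ref{thm3}(i) applies. If $q\le2$, then
$$|\nabla F(z)|\le(q+k)|z|^q|\nu_0\cdot z|^{k-1}\le(q+k)\bigl(|z|^q+|F(z)|\bigr).$$
Hence \eqref{easy} holds and Theorem \ref{thm2}(i) applies.

\smallskip
(iii) We have $|\nabla F(z)|\le C|z|^{m-1}$. If $m\le3$, then \eqref{easy} holds. If $F$ has no zero in $\Rn\setminus\{0\}$, then $|F(z)|\ge C^{-1}|z|^m$ and \eqref{DS1} holds. In both cases \eqref{H} is satisfied in every domain. The remaining case is Theorem \ref{thm3}(ii).
\end{proof}

\appendix
\section{Appendix: Local theory and proof of Lemma \ref{twopoint}}

We collect here the known facts used above. By \cite[Lemma 4.2]{DS}, the Neumann heat semigroup satisfies
\begin{equation}\label{semigroup}
\|\nabla S(t)v\|_\infty\le C(\Omega)\min\bigl(\|\nabla v\|_\infty,\ t^{-1/2}\osc v\bigr),\qquad v\in X,\ 0<t\le1.
\end{equation}

\begin{proposition}[\cite{DS}]\label{local}
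Assume \eqref{F0} and let $u_0\in X$.

\smallskip
(i) Problem \eqref{HJ} has a unique maximal solution
$$u\in C^{2,1}(\Ob\times(0,T))\cap C(\Ob\times[0,T))\cap L^\infty_{loc}([0,T);X).$$
It satisfies $u(t)=S(t)u_0+\int_0^tS(t-s)F(\nabla u(s))\,ds$. If $T<\infty$, then $\|u(t)\|_X\to\infty$ as $t\to T$.

\smallskip
(ii) The functions $\max u(t)$ and $-\min u(t)$ are nonincreasing on $[0,T)$, and $\|u_t(t)\|_\infty$ is nonincreasing on $(0,T)$.

\smallskip
(iii) For each $R>0$ there are $t_0,C>0$, depending only on $\Omega,F,R$, such that $\|\nabla u_0\|_\infty\le R$ implies $T>t_0$ and
$$\sup_{0\le t\le t_0}\|\nabla u(t)\|_\infty+\|u_t(t_0)\|_\infty\le C.$$

(iv) A subsolution and a supersolution of \eqref{HJ} with the regularity in (i) remain ordered if they are ordered at $t=0$.
\end{proposition}

Assertions (i), (ii) and (iv) are contained in Theorem A.1, Proposition 2.3 and Proposition A.3 of \cite{DS}. After subtracting a constant from $u_0$, assertion (iii) follows from the short-time bound in \cite[Theorem A.1]{DS} and the $L^q$ and Schauder estimates, as at the beginning of the proof of \cite[Proposition 5.1]{DS}.

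The equation is invariant under addition of constants. Hence (iv) implies that two solutions satisfy
\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|_\infty\le\|u_0-\tilde u_0\|_\infty
\end{equation}
as long as both exist. It also implies that, for any $\varphi\in C^2(\Ob)$ with $\partial_\nu\varphi=0$,
\begin{equation}\label{barrier}
\|u(t)-\varphi\|_\infty\le\|u_0-\varphi\|_\infty+t\,\|\Delta\varphi+F(\nabla\varphi)\|_\infty,\qquad 0\le t<T.
\end{equation}

\begin{remark}\label{convex}
If $\Omega$ is convex, the classical Bernstein argument gives $T=\infty$ under \eqref{F0} alone. Indeed, $W=|\nabla u|^2$ satisfies $W_t-\Delta W\le\nabla F(\nabla u)\cdot\nabla W$ almost everywhere \cite[Section 2]{DS}, and $\partial_\nu W\le0$ \cite[Lemma 2.3]{BD}. By the maximum principle \cite[Proposition A.2]{DS}, $\|\nabla u(t)\|_\infty$ is nonincreasing.
\end{remark}

\begin{proof}[Proof of Lemma \ref{twopoint}]
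Here $C$ depends only on $\Omega$ and $\phi$. Write $r=|x-y|$, $\tau_1=(x-y)/r$ and $J=e^{\phi(x)+\phi(y)}$. Then $\rho=rJ$, $C^{-1}\le J\le C$ and
$$\nabla_x\rho=J\tau_1+\rho\nabla\phi(x),\qquad\nabla_y\rho=-J\tau_1+\rho\nabla\phi(y).$$
If $x\in\partial\Omega$, then \eqref{ball} gives $\nu(x)\cdot\nabla_x\rho\ge\rho\,(\partial_\nu\phi(x)-K)>0$. The maximized function would then have a negative outer normal derivative in $x$, which is impossible. Hence $x\in\Omega$, and in the same way $y\in\Omega$. The first order conditions read
$$\xi_1=w\bigl(J\tau_1+\rho\nabla\phi(x)\bigr),\qquad\xi_0=w\bigl(J\tau_1-\rho\nabla\phi(y)\bigr).$$
They imply \eqref{tp1} when $C_0$ is large and $\rho\le1/C_0$.

Given $h_0,h_1\in\Rn$, let dots denote derivatives at $s=0$ along $s\mapsto(x+sh_1,y+sh_0)$. The second order condition is
\begin{equation}\label{second}
D^2v(x)h_1\cdot h_1-D^2v(y)h_0\cdot h_0\le w\ddot\rho+\omega''(\rho)\dot\rho^2.
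\end{equation}
We have $\ddot\rho=\ddot rJ+2\dot r\dot J+r\ddot J$, with
$$|\dot r|\le|h_1-h_0|,\qquad\ddot r\le|h_1-h_0|^2/r,\qquad\dot J^2+|\ddot J|\le C(|h_0|^2+|h_1|^2).$$
By Young's inequality,
\begin{equation}\label{rhodd}
\ddot\rho\le C\Bigl(\frac{|h_1-h_0|^2}\rho+\rho\,(|h_0|^2+|h_1|^2)\Bigr).
\end{equation}
Complete $\tau_1$ to an orthonormal basis $(\tau_i)$. Taking $(h_1,h_0)=(a_1\tau_i,a_0\tau_i)$ in \eqref{second} and \eqref{rhodd} and summing over $i$, we obtain \eqref{tp3}, because $\omega''\le0$.

Finally, take $(h_1,h_0)=(\tau_1,-\tau_1)$. Then $\dot r=2$, $\ddot r=0$ and
$$|\dot J|=J\,|(\nabla\phi(x)-\nabla\phi(y))\cdot\tau_1|\le C\rho.$$
Thus $\ddot\rho\le C\rho$, and $\dot\rho=2J+r\dot J\ge C^{-1}$ when $\rho$ is small. For $(h_1,h_0)=(\tau_i,\tau_i)$ with $i\ge2$, \eqref{rhodd} also gives $\ddot\rho\le C\rho$. Adding the inequalities \eqref{second} for these $n$ choices proves \eqref{tp2}, for $C_0$ large enough.
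\end{proof}

\end{document}
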